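\documentclass[prc,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Survival of meson poles beyond the screening temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytical criteria for the existence of a heavy meson in the quark-gluon plasma when both Debye screening and Landau damping are present. The meson is identified with a pole of the propagator, and the complex hard-thermal-loop potential is treated without expansion in its imaginary part. With screening alone, a meson requires a Yukawa strength above $1.680$. We prove that damping strictly lowers this critical strength, whatever the coupling constant and the screening mass. The last pole therefore always disappears above the screening temperature. At weak coupling the screening temperature scales as $m_Q\sqrt{\alpha_s}$, whereas the temperature at which the last pole disappears stays between two fixed multiples of the quark mass $m_Q$. Poles without binding energy are thus not specific to a strongly coupled plasma.
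\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Matsui and Satz proposed that color screening dissolves heavy mesons in a deconfined medium~\cite{matsui}. Brau and Buisseret turned this idea into an analytical criterion~\cite{bb}. If the potential is a Yukawa free energy, a meson exists only when a dimensionless strength $g(T)$ exceeds $g_{00}\simeq1.680$. We call the temperature $T_s$ at which $g=g_{00}$ the screening temperature. In their model, only the $1S$ bottomonium survives deconfinement, with $T_s\simeq1.43\,T_c$.

The potential that governs the real-time evolution of the pair is now known to be complex, its imaginary part being due to Landau damping~\cite{lprt,bgvp} (see Ref.~\cite{review} for a review). Damping is usually said to lower the dissociation temperature. Indeed, at weak coupling the width reaches the binding energy at $T\sim m_Q\alpha_s^{2/3}$, up to a logarithm, which is below $T_s\sim m_Q\alpha_s^{1/2}$~\cite{es,laine}. Numerical studies of the complex eigenvalues use the same kind of prescription~\cite{margotta,haque}.

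Such a prescription tells when a state becomes broad, but not when it ceases to exist. Tang \textit{et al.} proposed to use instead the disappearance of the pole from the complex energy plane~\cite{tang}. In a numerical $T$-matrix calculation, they found poles that persist after the nominal binding energy has vanished. These poles were absent in their weakly coupled scenario, and they suggested that they characterize strong coupling. It is also known from optical potentials that absorption can produce normalizable states above threshold~\cite{gal,cassing}. To our knowledge, however, no analytical result locates the disappearance of the poles in the thermal potential, or even says on which side of $T_s$ it occurs.

We settle the latter question for the potential of Ref.~\cite{lprt} at all couplings, and we bound the temperature on both sides. The model and the two criteria are presented in Sec.~\ref{sec:mod}. Section~\ref{sec:thr} studies the solutions that occur when a pole meets the continuum. Their key property, a bound on the local momentum, is established in Sec.~\ref{sec:mom}. The dissociation temperature is treated in Sec.~\ref{sec:diss}, and Sec.~\ref{sec:conc} summarizes the results.

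\section{The model}\label{sec:mod}

A color-singlet pair of reduced mass $\mu$ is described by the Hamiltonian $\vec p^{\,2}/2\mu+V$, with~\cite{lprt}
\begin{equation}\label{pot}
V(r,T)=-\frac43\alpha_s\left[m_D+\frac{{\rm e}^{-m_Dr}}{r}\right]-\frac{4i}{3}\alpha_sT\,[1-w(m_Dr)],\qquad
w(x)=\frac2x\int_0^\infty\frac{\sin px}{(1+p^2)^2}\,dp .
\end{equation}
Up to a constant, its real part is the free energy $F$ of Ref.~\cite{bb}, so that no choice between free and internal energy remains. We note in passing that the absence of bound states found there with the internal energy comes from writing $U=F+T\partial_TF$. The thermodynamic relation is $U=F-T\partial_TF$, which is known to increase the binding~\cite{sz}.

With $\vec x=m_D\vec r$ and $P(x)={\rm e}^{-x}/x$, the eigenequation becomes
\begin{equation}\label{main}
[-\Delta-gP(x)+ih\,w(x)]\Psi=k^2\Psi,\qquad g=\frac{8\mu\alpha_s}{3m_D},\qquad h=\frac{T}{m_D}\,g .
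\end{equation}
The energy, measured from ${\rm Re}\,V(\infty)$, is $\varepsilon=m_D^2(k^2-ih)/2\mu$, and the continuum corresponds to real $k$. We call \textit{pole} a square-integrable solution with ${\rm Im}\,k>0$. The dissociation temperature $T_d$ is the supremum of the temperatures at which a pole exists.

For $h=0$, a pole exists if and only if $g>g_{00}=1.6798\ldots$, so that $g_{00}P\le-\Delta$. At the critical strength there is a positive concave function $\psi$ with
\begin{equation}\label{psi}
\psi''=-g_{00}P\psi,\qquad\psi(0)=0,\qquad\psi(\infty)=1 .
\end{equation}
For $h>0$ we will prove the following criteria.
\begin{itemize}
\item[(A)] There is no pole, in any partial wave, if $g/g_{00}+12h<1$.
\item[(B)] Let $\eta$ be any continuous positive function on $(0,g_1]$, with $g_1>g_{00}$ and $\eta(0^+)=0$. Then there is an $S$-wave pole at some point of the curve $h=\eta(g)$ where $g<g_{00}$ and $h<17$.
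\end{itemize}
The function $\eta$ encodes the temperature dependence of $\alpha_s$ and $m_D$, which need not be specified further.

We first collect some properties of $w$. Throughout, $t=1/x$. In terms of exponential integrals,
\begin{equation}\label{wode}
w=\tfrac12\left[(1+t){\rm e}^{-x}{\rm Ei}(x)-(1-t){\rm e}^{x}E_1(x)\right],\qquad w''=w-2t^2(1-w).
\end{equation}
One has $w(0)=1$, $w'(0)=0$, and $w=2x^{-2}+O(x^{-4})$ at infinity, an expansion that can be differentiated. Inserting the Laplace representations of the exponential integrals gives
\begin{equation}\label{lap}
w+w'=\int_0^\infty{\rm e}^{-\omega x}v(\omega)\,d\omega,\qquad
v(\omega)=\frac{\omega}{1+\omega}+\frac{1-\omega}{2}\ln\left|\frac{1+\omega}{1-\omega}\right|>0 .
\end{equation}
For $\omega>1$, positivity follows from ${\rm artanh}(1/\omega)<\omega/(\omega^2-1)$. Hence ${\rm e}^xw$ and $-{\rm e}^xw'$ increase, and $w$ is positive and decreasing.

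Define $a=-w'/w$, $b=w''/w$ and $c=-w'''/w$, so that $a'=a^2-b$ and $b'=ab-c$. Differentiating Eq.~(\ref{wode}), we find
\begin{equation}\label{ce}
c=a(1+2t^2)-2(1-b)t,\qquad w''''/w=b-(6-8b-8at)t^2 .
\end{equation}
For $j=1,2$ and any constant $C$, the derivative of ${\rm e}^x[(-1)^jw^{(j)}-Cw]$ is ${\rm e}^x\int(\omega^j-C){\rm e}^{-\omega x}v\,d\omega$. It changes sign at most once, and only from positive to negative. The sets $\{a>C\}$ and $\{b>C\}$ are therefore intervals: each of $a$ and $b$ rises to a single maximum and then decreases. Some values are listed in Table~\ref{tabw}.

\begin{table}[ht]
\caption{Values of $w$, $a$ and $b$, from Eq.~(\ref{wode}) and the tabulated exponential integrals~\cite{as}.}
\label{tabw}
\begin{tabular}{c|ccccccccc}
\hline\hline
$x$&2&2.5&3&3.5&4&4.5&5&6&8\\
\hline
$w$&0.41253&0.31540&0.24236&0.18789&0.14734&0.11705&0.09429&0.06381&0.03398\\
$a$&0.5386&0.5334&0.5190&0.4983&0.4736&0.4465&0.4184&0.3632&0.2723\\
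$b$&0.2880&0.3054&0.3053&0.2943&0.2766&0.2550&0.2316&0.1849&0.1115\\
\hline\hline
\end{tabular}
\end{table}

The maximum of $a$ lies in $[2,2.5]$, where $b\ge b(2)>0.53662^2$. There $a'\le1.08\,(a-0.53662)$ as long as $0.53662\le a\le0.54$. Since $a(2)<0.53857$, it follows that $a\le0.53662+0.00195\,{\rm e}^{0.54}$. The maximum of $b$ lies in $[2.5,3]$, where $b'\le0.695\,(2t-0.518)-1.036\,t^2$. This is below $0.031$ on the first half of the interval and below $0.009$ on the second. Consequently,
\begin{equation}\label{ab}
0<a<0.54,\qquad b<0.32,\qquad x^2w=\frac{2(1-w)}{1-b}<3\qquad\text{for all }x>0 .
\end{equation}

\section{Threshold solutions}\label{sec:thr}

Let $W=-gP+ihw$, with $g,h>0$. For ${\rm Im}\,k\ge0$ and $k\neq0$, the radial $S$-wave equation has the outgoing solution $u={\rm e}^{ikx}\chi$, where
\begin{equation}\label{jost}
\chi(x)=1+\int_x^\infty\frac{{\rm e}^{2ik(\xi-x)}-1}{2ik}\,W(\xi)\chi(\xi)\,d\xi .
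\end{equation}
The kernel is bounded by $\min(\xi,1/|k|)$, so that this Volterra equation can be solved by iteration. The Jost function $D(k,g,h)=\chi(0)$ is continuous, and its zeros with ${\rm Im}\,k>0$ are poles. We call \textit{threshold} a zero with real $k>0$, also known as a spectral singularity.

Criterion (A) follows from a standard Birman--Schwinger argument~\cite{frank}. At a pole or a threshold, $\Psi=-G_kW\Psi$, where the free Green function obeys $|G_k|\le G_0$ pointwise. The norm of $|W|^{1/2}G_0|W|^{1/2}$ is then at least $1$. But Eq.~(\ref{ab}) and Hardy's inequality give $|W|\le(g/g_{00}+12h)(-\Delta)$. Every pole and every threshold thus satisfies
\begin{equation}\label{nogo}
g/g_{00}+12h\ge1 .
\end{equation}

Consider now a threshold. The current ${\rm Im}(\bar uu')=h\int_0^xw|u|^2$ is positive, so $u$ has no zero for $x>0$. We write
\begin{equation}
R=|u|,\qquad n=R^2,\qquad \frac{u'}{u}=\rho+ik\sigma,\qquad\lambda=\frac hk,\qquad f=\frac{\lambda w}{2},\qquad y=gP .
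\end{equation}
Here $\sigma$ is the local momentum in units of its asymptotic value. The radial equation reads
\begin{equation}\label{mad}
n\sigma=2\int_0^xfn,\qquad R''=-\left[y+k^2(1-\sigma^2)\right]R,\qquad R(0)=0,\quad R(\infty)=\sigma(\infty)=1 .
\end{equation}
We say that a threshold is \textit{regular} if $\sigma\le1$ everywhere. Then $R$ is concave and increasing, which has three consequences.

First, the Wronskian of Eqs.~(\ref{psi}) and (\ref{mad}) gives
\begin{equation}\label{shift}
(g_{00}-g)\int_0^\infty P\psi R=k^2\int_0^\infty(1-\sigma^2)\psi R>0 ,
\end{equation}
so that $g<g_{00}$.

Second, $R(\xi)/R(x)\ge\xi/x$ for $\xi<x$, and $\int_0^x\xi^2w=x^2w'+2x(1-w)$ by Eq.~(\ref{wode}). Hence $1\ge\sigma(3)\ge0.3793\,\lambda$. Since also $\lambda\int_0^\infty wn=1$ and $n\le1$,
\begin{equation}\label{lam}
\left(\int_0^\infty w\right)^{-1}\le\lambda<2.64,\qquad f<1.32\,w .
\end{equation}

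Third, $\sigma\le\lambda x$. As $R$ is a positive solution of Eq.~(\ref{mad}), one has $\int\zeta'^2\ge k^2\int(1-\sigma^2)\zeta^2$ for the trial function equal to $\sin(\pi\lambda x/2)$ for $x\le1/\lambda$ and to $1$ beyond. This gives $\pi^2\lambda^2/8\ge(1/3-1/\pi^2)k^2$, and therefore
\begin{equation}\label{hmax}
h=\lambda k\le2.31\,\lambda^2<17 .
\end{equation}

To prove (B), we will follow regular thresholds from weak to strong damping. We must then show that regularity cannot be lost along the way. For any threshold, we introduce
\begin{equation}
z=n(1-\sigma),\qquad Q=|u'-(f+ik)u|^2,\qquad d=-f'-f^2-y,\qquad\Sigma=Ed,
\end{equation}
where $E>0$ solves $E'=2fE$. Differentiation gives
\begin{equation}\label{sys}
z'=n'-2fn=2n(\rho-f),\qquad z''+4k^2z=2Q+2dn,\qquad Q'=-2fQ+dz' .
\end{equation}
In particular,
\begin{equation}\label{H}
H=EQ-\Sigma z\qquad\text{obeys}\qquad H'=-\Sigma'z .
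\end{equation}
For $d>0$, the inequality $H\le0$ confines $u'/u$ to a disk, as in the invariant-disk method of Ref.~\cite{fs}.

At large distances, $d=2\lambda x^{-3}+O(x^{-4})$. There is thus an $X$ such that $\Sigma>0$ and $\Sigma'<0$ for $x\ge X$. It can be chosen uniformly for bounded $g$ and for $\lambda$ in a compact subset of $(0,\infty)$. On this half-line, $(H/\Sigma)'=-\Sigma'EQ/\Sigma^2\ge0$, and $Q$ cannot vanish on an interval where $d\ne0$. An integration by parts in $\chi'=-\int_x^\infty{\rm e}^{2ik(\xi-x)}W\chi\,d\xi$ shows that $Q=O(x^{-4})$. Hence $H/\Sigma=Q/d-z$ increases strictly to zero, and
\begin{equation}\label{tail}
z>0\qquad\text{for }x\ge X .
\end{equation}

\section{Strict bound on the local momentum}\label{sec:mom}

We show in this section that \textit{a regular threshold has $\sigma<1$ at every finite $x$}. Suppose on the contrary that $z\ge0$ vanishes at some $x_0>0$. Then $z'=Q=0$ and $\rho=f$ at this point. We denote values at $x_0$ by a subscript $0$, and rescale $u$ and $E$ so that $n_0=E_0=1$. Since $z''(x_0)\ge0$, we have $d_0\ge0$. The region $x<x_0$ will restrict $f_0$, $y_0$ and $x_0$, and the region $x>x_0$ will give a contradiction.

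\subsection{Inner region}

Put $s=x_0-x$. Concavity gives $R\ge x/x_0$, hence $-R''\ge yR\ge y_0{\rm e}^s$. Moreover $f\le f_0{\rm e}^{0.54s}$. The condition $\sigma(x_0)=1$ then implies
\begin{equation}\label{J}
1\le2f_0J(f_0,y_0),\qquad J(f,y)=\int_0^\infty{\rm e}^{0.54s}\left[1-fs-y({\rm e}^s-1-s)\right]_+^2ds ,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. The function $J$ is convex, and it decreases with $y$. The integral is elementary. For $y=0.02$ and $f=0,\,0.1,\,0.2,\,0.25,\,0.3$ it is below $7.2,\,4.05,\,2.42,\,1.93,\,1.58$ respectively, and $J(3/8,0)<1.33$.

Along the polygon joining these six points, $J$ is therefore bounded by the chords
\[
7.2-31.5f,\quad5.68-16.3f,\quad4.38-9.8f,\quad3.68-7f,\quad2.58-\tfrac{10}{3}f .
\]
Each of them is below $1/(2f)$ on its segment. In addition, $2fJ(f,0)$ decreases with $f$. It follows that
\begin{equation}\label{inner}
f_0<\frac38,\qquad y_0<\min\left\{0.02,\ \frac4{15}\left(\frac38-f_0\right)\right\},\qquad x_0>2 .
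\end{equation}
For the last inequality, note that the integral in Eq.~(\ref{J}) could be stopped at $s=2$ if $x_0\le2$. This would give $1\le2f_0(3.602-8.474f_0+6.120f_0^2)$, whose right-hand side is below $0.98$ for $f_0<3/8$.

\subsection{Bounds on the derivatives of $\Sigma$}

Let $\Omega=f+\frac54y$, a decreasing function which is below $0.21$ for $x\ge4$. We claim that, for $x\ge x_0$,
\begin{align}
\Sigma'''-\nu\Sigma'&>-3.3\,Ef\,[\Omega-0.21]_+&&\text{for }\nu=0.7\text{ and }\nu=1,\label{star}\\
\Sigma'&>0&&\text{wherever }\Omega\ge0.21 .\label{rise}
\end{align}
Neither statement involves $k$ or the wave function. Using Eq.~(\ref{ce}), one finds
\begin{equation}\label{d1}
\Sigma'/E=f(4af-2f^2-b)+y(1+t-2f),\qquad(\Sigma'''-\nu\Sigma')/E=fA_\nu+yB_\nu,
\end{equation}
with
\begin{align}
A_\nu={}&(6-8b-8at)t^2-(1-\nu)b+(14ab+8c-4\nu a)f\nonumber\\
&-(36a^2+26b-2\nu)f^2+44af^3-8f^4,\\
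B_\nu={}&2t+6t^2+6t^3-Kf+12(1+t+a)f^2-8f^3+(1-\nu)(1+t-2f),
\end{align}
and $K=4+12t+12t^2+6a(1+t)+2b$. We know that $f<\min(3/8,\,1.32w)$ and $y<\min(0.02,\,1.68P)$.

We begin with $B_\nu\ge B_1$. For $x\ge4.5$ one has $K<12$, so that $B_1\ge-12f$. For $x\le4.5$ we use $8f^3\le3f^2$, which shows that $B_1\ge-4f$ provided
\[
4(2t+6t^2+6t^3)(9+12t+12a)-(K-4)^2\ge0 .
\]
As $B_1$ decreases with $a$ and $b$, it is enough to take $(a,b)=(0.54,0.32)$ for $t\ge1/4$, and $(0.474,0.277)$ for $2/9\le t\le1/4$. The two resulting polynomials increase with $t$, and exceed $0.3$ and $2.8$ at the respective left ends. Hence $B_\nu\ge-\beta f$, with $\beta=4$ for $x\le4.5$ and $\beta=12$ beyond.

We bound $A_\nu$ on the intervals of Table~\ref{tabA}. The ranges of $a$ and $b$ follow from Table~\ref{tabw}, Eq.~(\ref{ab}) and the single-maximum property. Once $c$ is eliminated, $A_\nu$ is concave in $a$ and linear in $b$. Its minimum at fixed $f$ is thus found by minimizing a cubic in $t$ at the four corners. For example, the corner $(0.518,0.287)$ of the first row gives $A_1=0.3891-2.1675t+5.2787t^2-4.144t^3>0.099$ at $f=0.19$.

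\begin{table}[ht]
\caption{Lower bounds on $A_\nu$ at $f=0$ and $f=f_1$, valid for $\nu=0.7$ and $\nu=1$, and upper bounds on $\beta y$. In the last four rows, $f<1.32w<f_1$.}
\label{tabA}
\begin{tabular}{c|cc|c|cc|c}
\hline\hline
$x$&$a$&$b$&$f_1$&$A_\nu(0)$&$A_\nu(f_1)$&$\beta y$\\
\hline
$[2,3]$&$[0.518,0.540]$&$[0.287,0.320]$&0.190&0.126&0.099&0.080\\
$[3,3.5]$&$[0.498,0.520]$&$[0.294,0.306]$&0.190&0.101&0.092&0.080\\
$[3.5,4]$&$[0.473,0.499]$&$[0.276,0.295]$&0.190&0.076&0.071&0.058\\
$[4,4.5]$&$[0.446,0.474]$&$[0.254,0.277]$&0.195&0.062&0.040&0.031\\
$[4.5,5]$&$[0.418,0.447]$&$[0.231,0.256]$&0.155&0.052&0.070&0.050\\
$[5,6]$&$[0.363,0.419]$&$[0.184,0.232]$&0.125&0.029&0.050&0.028\\
$[6,8]$&$[0.272,0.364]$&$[0.111,0.185]$&0.085&0.009&0.020&0.0084\\
\hline\hline
\end{tabular}
\end{table}

In each row, $\partial_f^2A_\nu=-2(36a^2+26b-2\nu)+264af-96f^2$ is negative on $[0,f_1]$. The table then gives $A_\nu>\beta y$, which proves Eq.~(\ref{star}) for $x\le8$ and $f\le f_1$.

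The case $f>f_1$ occurs only in the first three rows. There $\partial_fA_\nu\ge\partial_fA_1$, and the latter is decreasing in $t$, concave in $a$ and linear in $b$. At each corner it is a cubic in $f$. The lowest minimum on $[0.19,3/8]$ comes from $(t,a,b)=(1/2,0.518,0.287)$, where
\[
\partial_fA_1=0.5213-30.243f+68.376f^2-32f^3>-3.3 .
\]
Thus $A_\nu\ge0.071-3.3(f-0.19)>3.3(0.21-f)$. Together with $B_\nu\ge-4f$, this gives Eq.~(\ref{star}).

For $x\ge8$, the function $\bar w=2/(x^2-6)$ satisfies $\bar w''\le\bar w-2t^2(1-\bar w)$ and $\bar w(8)>w(8)$. The maximum principle gives $w\le\bar w$. Therefore $b\le\min(0.112,\,8t^2)$ and $f\le\min(0.045,\,2.92t^2)$, while $a\le0.273$. Since $a$ and $b$ decrease, we also have $c\ge ab\ge a^3$. Then
\[
A_\nu\ge\left[4.83-8(1-\nu)\right]t^2+(22a^3-4\nu a)f-4.22f^2\ge0.7\,t^2,
\]
whereas $12y<0.06\,t^2$. This completes the proof of Eq.~(\ref{star}).

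As for Eq.~(\ref{rise}), $\Omega\ge0.21$ implies $x<4$ and $f>0.185$. The factor $4af-2f^2-b$ in Eq.~(\ref{d1}) increases with $f$ and is positive at $f=0.2$ in the first three rows. This settles the case $f\ge0.2$. For $f<0.2$, the first term of $\Sigma'/E$ exceeds $-0.3(0.2-f)$ and the second exceeds $0.68(0.21-f)$, so their sum is positive.

\subsection{Outer region}

Where $\Omega\le0.21$, Eq.~(\ref{star}) gives $\Sigma'''>\Sigma'$, so that $\Sigma'$ has no positive local maximum. It also tends to zero at infinity. In view of Eq.~(\ref{rise}), $\Sigma'$ is positive on an initial part of $[x_0,\infty)$, possibly empty, and nonpositive afterwards. As $\Sigma_0\ge0$ and $\Sigma(\infty)=0$, we obtain $d\ge0$. As $H$ vanishes at $x_0$ and at infinity, Eq.~(\ref{H}) gives $H\le0$. Hence
\begin{equation}\label{Qd}
Q\le dz,\qquad0\le4d\le4f(a-f)<0.3\qquad\text{for }x\ge x_0 .
\end{equation}

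We now use a second functional,
\begin{equation}
G=\Sigma'z'-\Sigma''z-\frac{\Sigma^2}{E}(n-z)-(4k^2+0.7)H .
\end{equation}
It is built so that $k$ drops out of its derivative. Indeed, Eqs.~(\ref{sys}) give
\begin{equation}
G'=2\Sigma'Q-\left[\Sigma'''-(0.7+2d)\Sigma'+2fd^2E\right]z .
\end{equation}
By Eq.~(\ref{Qd}), $G'\le-(\Sigma'''-\nu\Sigma')z$, with $\nu=1$ where $\Sigma'>0$ and $\nu=0.7$ elsewhere. Moreover $G(x_0)=-d_0^2$ and $G(\infty)=0$. Equations~(\ref{star}) and (\ref{tail}) lead to
\begin{equation}\label{key}
d_0^2<I,\qquad I=3.3\int_{x_0}^\infty Ef\,[\Omega-0.21]_+\,z\,dx .
\end{equation}
This is impossible if $\Omega_0\le0.21$. We may thus assume $f_0>0.185$ and $x_0<4$.

Put now $s=x-x_0$. Concavity gives $R\le1+f_0s$ and $\rho\le f_0/(1+f_0s)$, while $f\ge f_0{\rm e}^{-0.54s}$. Therefore
\[
z'\le2(1+f_0s)\,f_0\left[1-(1+f_0s){\rm e}^{-0.54s}\right]_+\le2(1+f_0s)\,\frac{\sinh^2(0.27s)}{s},
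\]
where the last step maximizes a quadratic in $f_0$. For $s\le1.17$, this yields $z\le0.0755\,(s^2+s^3/4)$.

Let $\bar a$ be such that $w(x)\le w(x_0){\rm e}^{-\bar as}$ up to $x=4$. Then $\Omega\le\Omega_0{\rm e}^{-\bar as}$, and
\[
Ef\le f_0\exp\left[-\bar as+\frac{2f_0}{\bar a}\left(1-{\rm e}^{-\bar as}\right)\right]\le\frac{\bar a}{2}\,{\rm e}^{2f_0/\bar a-1}.
\]
With $L=\bar a^{-1}\ln(\Omega_0/0.21)$, which is below $1.17$ in both cases that follow,
\begin{equation}
I\le3.3\times0.0755\times\frac{\bar a}{2}\,{\rm e}^{2f_0/\bar a-1}\int_0^L\left(\Omega_0{\rm e}^{-\bar as}-0.21\right)\left(s^2+\frac{s^3}{4}\right)ds .
\end{equation}
We compare this with $d_0=f_0(a_0-f_0)-y_0$, using Eq.~(\ref{inner}).

If $f_0\ge0.32$, then $x_0<3$ by Eq.~(\ref{lam}), so that $a_0\ge0.518$. We may take $\bar a=0.497$, because $a$ decreases on $[3,4]$ and $\ln[w(3)/w(4)]>0.497$. With $\Omega_0\le3/8$ and $d_0\ge0.0486$, we find
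\[
I<2.20\times10^{-3}<2.36\times10^{-3}<d_0^2 .
\]
If $0.185<f_0<0.32$, then $a_0\ge0.473$ and we take $\bar a=0.473$. With $\Omega_0\le0.3384$ and $d_0\ge0.0319$, we find
\[
I<0.92\times10^{-3}<1.01\times10^{-3}<d_0^2 .
\]
Both cases contradict Eq.~(\ref{key}). Hence $\sigma<1$ everywhere.

\section{Dissociation temperature}\label{sec:diss}

We can now prove criterion (B). We set $h=\tau\eta(g)$ and increase $\tau$ from $0$ to $1$. This is a continuation argument of the Leray--Schauder type~\cite{ls}, in which $\sigma<1$ plays the role of the nodal properties in Ref.~\cite{rab}. Let $Z$ be the set of points $(\tau,k,g)$ that are regular thresholds.

For any $\tau_0>0$, the part of $Z$ with $\tau_0\le\tau\le1$ is compact. Indeed, $g<g_{00}$, and Eq.~(\ref{nogo}) keeps $g$ away from zero because $\eta(0^+)=0$. Then $h$, and by Eq.~(\ref{lam}) also $k$, stay between positive constants, and the condition $\sigma\le1$ passes to limits.

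The set $Z$ is also open among all thresholds. On $[0,X]$ the function $\sigma$ depends continuously on the parameters, since it can be computed from the solution with $u(0)=0$ and $u'(0)=1$. It is strictly below $1$ there by Sec.~\ref{sec:mom}. Beyond $X$, Eq.~(\ref{tail}) applies.

We can therefore enclose this compact part of $Z$ in a small neighborhood whose closure contains no other zero of $D$. Regard $(k,g)\mapsto D$ as a map of the plane into itself. By homotopy invariance, its Brouwer degree on the section of this neighborhood at fixed $\tau$ does not depend on $\tau$.

To compute the degree, we take $\tau$ small and put $\delta=g_{00}-g$. Integrating the derivative of ${\rm e}^{2ikx}(\psi\chi'-\psi'\chi)$ gives the exact relation
\begin{equation}
\psi'(0)D=\int_0^\infty{\rm e}^{2ikx}\chi\left[(\delta P+ihw)\psi-2ik\psi'\right]dx .
\end{equation}
Let $\tau$ and $\delta$ tend to zero, with $k/h$ between positive constants. The damping term in Eq.~(\ref{jost}) has norm $O(h\ln h^{-1})$, so that $\chi\to\psi$ uniformly. By dominated convergence,
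\begin{equation}\label{lin}
\psi'(0)D=I_P\,\delta+i(I_wh-k)+o(|\delta|+\tau),\qquad I_P=\int_0^\infty P\psi^2,\quad I_w=\int_0^\infty w\psi^2 .
\end{equation}
Put $k_\tau=\tau\eta(g_{00})I_w$. On the rectangle $|\delta|\le\tau$, $|k-k_\tau|\le k_\tau/2$, the degree of $D$ is that of its linear part, namely $\pm1$. For small $\tau$, all regular thresholds lie inside this rectangle, by Eqs.~(\ref{nogo}), (\ref{lam}) and (\ref{lin}).

Conversely, every threshold in the rectangle is regular for small $\tau$. To see this, note that $\lambda\to1/I_w$, so that $X$ can be fixed. On $[0,X]$, $\sigma$ tends uniformly to $\int_0^xw\psi^2/(I_w\psi^2)$. Since $\psi/x$ decreases,
\[
\psi'=g_{00}\int_x^\infty P\psi\le g_{00}P\psi=-\psi'' .
\]
As $a<1$, the ratio $\psi'/(w\psi)$ is strictly decreasing. The function $I_w\psi^2-\int_0^xw\psi^2$ thus rises and then falls. It vanishes at both ends, so it is positive, and the limit of $\sigma$ is below $1$ on $[0,X]$.

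The degree is consequently $\pm1$ for small $\tau$, and hence also at $\tau=1$. By Eqs.~(\ref{shift}) and (\ref{hmax}), the neighborhood can be chosen inside the region $g<g_{00}$, $h<17$. A nonzero degree is stable under small perturbations. For every sufficiently small $\kappa>0$, the function $D(k+i\kappa,g,\eta(g))$ therefore has a zero in this neighborhood. This zero is a pole, and criterion (B) is proved.

We now return to the temperature. Assume only that $\alpha_s(T)$ and $m_D(T)$ are continuous and positive, that $g(T)$ decreases strictly from above $g_{00}$ to zero, and that $h(T)\to0$ as $T\to\infty$. Eliminating $T$ defines a function $\eta$, and criteria (A) and (B) give
\begin{equation}\label{res1}
T_s<T_d<\infty .
\end{equation}
These assumptions hold for bottomonium in the model of Ref.~\cite{bb}, where $m_D\propto\alpha_sT$, $g\propto1/T$ and $h\propto\ln(T/\Lambda_\sigma)/T$. The value $1.43\,T_c$ found there is thus a strict lower bound on $T_d$. One can also vary $\mu$ at fixed $T=T_c$, which makes $\eta$ linear. This shows that the condition $\mu>1.56$~GeV of Ref.~\cite{bb} is no longer necessary for a pole.

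For the perturbative mass $m_D^2=4\pi(1+N_f/6)\alpha_sT^2$ and two quarks of mass $m_Q$, the coupling cancels in $h$:
\begin{equation}
h=\frac{T_L}{T},\qquad T_L=\frac{m_Q}{3\pi(1+N_f/6)} .
\end{equation}
At fixed $\alpha_s$ one has $g/g_{00}=T_s/T$, with $T_s\propto m_Q\sqrt{\alpha_s}$. For every $\alpha_s>0$, the two criteria become
\begin{equation}\label{res2}
\max\left(T_s,\frac{T_L}{17}\right)<T_d\le T_s+12\,T_L .
\end{equation}
As $\alpha_s\to0$, $T_d$ is therefore of exact order $m_Q$, and $T_d/T_s$ grows like $\alpha_s^{-1/2}$.

In the opposite regime of weak damping, the shift of the critical strength is larger than any term of order $h^2$. For the regular thresholds with $\tau\to0$, Eq.~(\ref{jost}) gives $1-n=O({\rm e}^{-x})+O(h\ln h^{-1})$. On the interval $\ln h^{-1}\le x\le1/(h\ln^2h)$, we then have
\[
z=\lambda\int_x^\infty wn-(1-n)=\frac{2\lambda}{x}\,[1+o(1)] .
\]
Keeping only this interval on the right-hand side of Eq.~(\ref{shift}), we obtain
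\begin{equation}\label{res3}
g_{00}-g\ge\left[\frac{4I_w}{I_P}+o(1)\right]h^2\ln\frac1h .
\end{equation}
By the degree argument, there are poles arbitrarily close to at least one of these thresholds.

Finally, we take the expectation value of Eq.~(\ref{main}) in a pole state with $g<g_{00}$. It gives ${\rm Re}\,\varepsilon>0$ and $-2\,{\rm Im}\,\varepsilon<8\alpha_sT/3$. The poles found above $T_s$ thus have no binding energy, but they are normalizable and decay more slowly than a separated pair.

\section{Summary of the results}\label{sec:conc}

We have extended the critical-strength analysis of Ref.~\cite{bb} to the complex thermal potential~(\ref{pot}). For any amount of Landau damping, an $S$-wave pole exists at a strength below $g_{00}$, where the real potential has no bound state. The last pole therefore disappears strictly above the screening temperature. This holds for running couplings and nonperturbative screening masses alike.

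With the perturbative screening mass, Eq.~(\ref{res2}) bounds the dissociation temperature on both sides. Three parametrically different scales then appear at weak coupling. The meson becomes broad at $T\sim m_Q\alpha_s^{2/3}$, up to a logarithm~\cite{es,laine}. The real potential stops binding at $T\sim m_Q\alpha_s^{1/2}$. The last pole disappears only at a temperature proportional to $m_Q$. Poles without binding energy, seen numerically at strong coupling in Ref.~\cite{tang}, occur at every coupling in the present model.

These statements concern the Schr\"odinger equation with the static potential~(\ref{pot}), and the upper end of the range~(\ref{res2}) lies beyond its nonrelativistic domain. The constants $12$ and $17$ are not optimal, and they do not fix the size of the shift at realistic couplings. We have not shown that the temperatures with a pole form a single interval. A broad pole also need not produce a visible peak in the spectral function, so its existence alone does not indicate a weak suppression of the meson.

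\end{document}
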